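# A short proof of the Bartholdi–Woess spectral theorem for Diestel–Leader graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartholdi and Woess found an explicit orthonormal basis of finitely supported eigenfunctions for simple random walk on the Diestel–Leader graph $DL(q,r)$. We give a self-contained one-page proof of their theorem, with the same basis, for all $q,r\ge2$. Orthogonality and completeness are proved on a single tree, where the first holds because the parent map induces an isometry and the second is the sum of a geometric series. The argument also gives an exact criterion for pure point spectrum for a class of walks on products of inhomogeneous trees.

## 1. The theorem

Let $q,r\ge2$, and let $T$ be the $(q+1)$-regular tree with a distinguished end. Each vertex $x$ has a *parent* $x^-$, its neighbour towards the end, and $q$ *children*. Write $x^{(k)}$ for its $k$-th ancestor, so that $x^{(0)}=x$ and $x^{(1)}=x^-$. Label the children of each vertex by $0,\dots,q-1$, and let $s(x)$ be the label of $x$. Fix a level function $h:T\to\mathbb Z$ with $h(x^-)=h(x)-1$. Let $T'$ be the analogous tree with $r$ in place of $q$.

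The Diestel–Leader graph has vertex set
$$DL=DL(q,r)=\{(x,y)\in T\times T':\ h(x)+h(y)=0\}.$$
An edge replaces one coordinate by its parent and the other by a child. The simple random walk operator on $\ell^2(DL)$ is therefore
$$PF(x,y)=\frac1{q+r}\Big(\sum_{z^-=y}F(x^-,z)+\sum_{z^-=x}F(z,y^-)\Big).\tag{1}$$

Choose any orthonormal basis $\varphi_1,\dots,\varphi_{q-1}$ of the real functions on $\{0,\dots,q-1\}$ with sum zero. For $\alpha=(a,i)\in T\times\{1,\dots,q-1\}$ and $k\ge1$, put
$$u_{\alpha,k}(x)=\begin{cases}q^{(1-k)/2}\,\varphi_i\big(s(x^{(k-1)})\big)&\text{if }x^{(k)}=a,\\ 0&\text{otherwise.}\end{cases}$$
This function has finite support, contained in level $h(a)+k$. Define $v_{\beta,l}$ on $T'$ in the same way, for $\beta=(b,j)\in T'\times\{1,\dots,r-1\}$ and $l\ge1$. Set
$$n=n(\alpha,\beta)=-h(a)-h(b),\qquad \rho=\frac{2\sqrt{qr}}{q+r}.$$

**Theorem 1** (Bartholdi–Woess [2, Theorem 3.15]). *The finitely supported functions*
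$$g_{\alpha,\beta,m}(x,y)=\sqrt{\frac2n}\ \sum_{k=1}^{n-1}\sin\frac{km\pi}{n}\ u_{\alpha,k}(x)\,v_{\beta,n-k}(y),$$
*where $n=n(\alpha,\beta)\ge2$ and $1\le m\le n-1$, form an orthonormal basis of $\ell^2(DL)$, and*
$$Pg_{\alpha,\beta,m}=\lambda_{m,n}\,g_{\alpha,\beta,m},\qquad \lambda_{m,n}=\rho\cos\frac{m\pi}{n}.$$
*The spectrum of $P$ is pure point. It is the closure of $\{\lambda_{m,n}:1\le m<n\}$, namely $[-\rho,\rho]$.*

In [2], the pair $(a,b)$ specifies a "tetrahedron" $S$ of height $n$. For the zero-sum bases chosen in [2, (3.12)], our $g_{\alpha,\beta,m}$ is exactly the function $g_m^{[S,i,j]}$ of that paper.

## 2. Previous proofs and what is new

For $q=r$, the graph $DL$ is a Cayley graph of the lamplighter group $\mathbb Z_q\wr\mathbb Z$. Its spectral measure was found by Grigorchuk and Żuk [6] for $q=2$, and by Dicks and Schick [4] for all $q$. Further treatments are in [5] and [9].

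The shortest earlier argument I know for lamplighters is Lehner's [10], which simplifies that of Lehner, Neuhauser and Woess [11]. It decomposes the space by projections indexed by percolation clusters, and obtains an eigenbasis by an infinite Gram–Schmidt process. It does not treat $q\ne r$, and it does not give the explicit basis of Theorem 1.

For general $q,r$, the proofs I know are that of [2] and its extension to several trees by Bartholdi, Neuhauser and Woess [1]. In [2], orthogonality and completeness are proved inside $DL$, in four stages:

1. "Horizontal" functions are introduced and shown to be dense, by an explicit approximation and vertex-transitivity (Lemma 3.2).
2. Functions from different tetrahedra are shown to be orthogonal, by cases according to how the tetrahedra overlap (Lemma 3.11).
3. The dimension of the space of horizontal functions on each level of a tetrahedron is computed and matched with a count of subtetrahedra (Proposition 3.14).
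4. The graph is exhausted by tetrahedra.

**The new contribution is a proof that needs none of these four stages.** The point is that the $u_{\alpha,k}$, taken over all vertices $a$ at once, are already an orthonormal basis of $\ell^2(T)$. Their products with the $v_{\beta,l}$ are then a basis of $\ell^2(T\times T')$, and each product is supported either inside $DL$ or outside it. The only general tool required is Parseval's criterion: a vector lies in the closed span of an orthonormal family if and only if it gives equality in Bessel's inequality.

The individual ingredients are classical or borrowed:

- The eigenfunctions and the reduction to tridiagonal matrices come from [2].
- On each level the $u_{\alpha,k}$ are Haar functions, and Step 1 below is a direct verification of a Wold decomposition [7]. For shifts on trees, see also [3] and [12].
- The splitting of a shift tensored with a backward shift into finite blocks is familiar in operator theory; compare [8].
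- Testing completeness on point masses is also used in [10] and [11].

No result from these papers is assumed.

## 3. Proof of Theorem 1

**Step 1. The $u_{\alpha,k}$ form an orthonormal basis of $\ell^2(T)$.**

Consider the following operator on $\ell^2(T)$ and its adjoint:
$$Vf(x)=q^{-1/2}f(x^-),\qquad V^*f(x)=q^{-1/2}\sum_{z^-=x}f(z).$$
Clearly $V^*V=I$. By definition $u_{\alpha,k}=V^{k-1}u_{\alpha,1}$, and $V^*u_{\alpha,1}=0$ because $\varphi_i$ has sum zero. With the convention $u_{\alpha,0}=0$, this gives
$$Vu_{\alpha,k}=u_{\alpha,k+1},\qquad V^*u_{\alpha,k}=u_{\alpha,k-1}\qquad(k\ge1).\tag{2}$$

The $u_{\alpha,1}$ are orthonormal, being copies of the $\varphi_i$ on the disjoint sets of siblings. Hence, for $1\le k\le l$,
$$\langle u_{\alpha,k},u_{\alpha',l}\rangle=\langle (V^*)^{l-1}u_{\alpha,k},\,u_{\alpha',1}\rangle=\delta_{kl}\,\delta_{\alpha\alpha'} .$$

The $\varphi_i$ and the constant vector $q^{-1/2}$ are the rows of an orthogonal matrix, so $\sum_i\varphi_i(s)^2=1-1/q$ for every $s$. Since a vertex $x$ has exactly one $k$-th ancestor,
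$$\sum_\alpha u_{\alpha,k}(x)^2=q^{1-k}(1-1/q)=(q-1)q^{-k}.\tag{3}$$
The sum of (3) over $k\ge1$ is $1=\|\delta_x\|^2$. By Parseval's criterion every $\delta_x$ lies in the closed span, so the family is complete.

The same holds for the $v_{\beta,l}$ on $T'$, where we write $W$ in place of $V$.

**Step 2. A basis of $\ell^2(DL)$.**

The products $u_{\alpha,k}\otimes v_{\beta,l}$, with $k,l\ge1$, form an orthonormal basis of $\ell^2(T\times T')$. On the support of such a product,
$$h(x)+h(y)=k+l-n(\alpha,\beta).$$
So the product is supported in $DL$ if $k+l=n(\alpha,\beta)$, and it vanishes on $DL$ otherwise. The products with $k+l=n(\alpha,\beta)$ therefore form an orthonormal basis of $\ell^2(DL)$.

**Step 3. Diagonalization.**

Group this basis into blocks, one for each pair $(\alpha,\beta)$ with $n=n(\alpha,\beta)\ge2$:
$$e_k=u_{\alpha,k}\otimes v_{\beta,n-k}\qquad(1\le k\le n-1).$$
Formula (1) says that $P=\frac\rho2\,(V\otimes W^*+V^*\otimes W)$ on $\ell^2(DL)$. By (2),
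$$Pe_k=\tfrac\rho2\,(e_{k+1}+e_{k-1}),\qquad\text{where } e_0=e_n=0 .$$

For $1\le m\le n-1$, the sequence $\sigma(k)=\sqrt{2/n}\,\sin(km\pi/n)$ vanishes at $k=0$ and $k=n$, and satisfies
$$\sigma(k+1)+\sigma(k-1)=2\cos(m\pi/n)\,\sigma(k),\qquad \sum_{k=1}^{n-1}\sigma(k)^2=1 .$$
Thus $g_{\alpha,\beta,m}=\sum_k\sigma(k)e_k$ is a unit eigenvector with eigenvalue $\lambda_{m,n}$. These $n-1$ eigenvalues are distinct and $P$ is self-adjoint, so the $g_{\alpha,\beta,m}$ form an orthonormal basis of the span of the block. Taking all blocks gives the asserted basis of $\ell^2(DL)$.

Every $n\ge2$ occurs, because $h$ is onto $\mathbb Z$. The spectrum of a diagonal operator is the closure of its set of eigenvalues, and the fractions $m/n$ are dense in $[0,1]$. Hence the spectrum is $[-\rho,\rho]$. ∎

## 4. Further consequences of the argument

Nothing in this section is needed for Theorem 1.

### The Plancherel measure

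Fix $(x,y)\in DL$. The value $g_{\alpha,\beta,m}(x,y)$ vanishes unless $a=x^{(k)}$ and $b=y^{(n-k)}$ for some $1\le k<n$, and then only the $k$-th term of its defining sum survives. Square this term and apply (3) in both trees. The spectral measure of $P$ at $(x,y)$ is then
$$\mu=(q-1)(r-1)\sum_{n\ge2}\ \sum_{m=1}^{n-1}\Big(\frac2n\sum_{k=1}^{n-1}q^{-k}r^{k-n}\sin^2\frac{km\pi}n\Big)\,\delta_{\lambda_{m,n}} .$$
For $q=r$ the bracket equals $q^{-n}$. For $q\ne r$, put $t=m\pi/n$ and write $2\sin^2kt=1-\operatorname{Re}e^{2ikt}$. Summing two geometric progressions shows that the bracket equals
$$\frac{q^{-n}-r^{-n}}{n(r-q)}\cdot\frac{2qr(q+r)\sin^2t}{(r-q)^2+4qr\sin^2t}.$$
Collecting the terms with the same ratio $m/n$ gives [2, Corollary 4.6], from which the return probability asymptotics of [2] are derived.

### More than two trees

The graph $DL(q_1,\dots,q_d)$, with all $q_i\ge2$, consists of the $d$-tuples of tree vertices whose levels sum to zero. An edge again replaces one coordinate by its parent and another by a child. Its adjacency operator is $\sum_{i\ne j}\sqrt{q_iq_j}\,V_iV_j^*$, where $V_i$ acts on the $i$-th coordinate.

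As in Step 2, the products $u_{\alpha_1,k_1}\otimes\dots\otimes u_{\alpha_d,k_d}$ with $\sum k_i=-\sum h(a_i)$ form an orthonormal basis. For fixed $\alpha_1,\dots,\alpha_d$ there are finitely many of them, and by (2) their span is invariant. So there is an orthonormal basis of finitely supported eigenfunctions. This recovers the pure point theorem of [1].

### Inhomogeneous trees

Now let $T,T'$ be any locally finite trees, each with a distinguished end and a level function, in which every vertex has at least one child. Let
$$X=\{(x,y)\in T\times T':h(x)+h(y)=0\}.$$
Let $p$ on $T$ and $p'$ on $T'$ be positive functions that sum to $1$ over the children of each vertex, and fix $0<\theta<1$. Let $Q$ be the walk on $X$ that moves from $(x,y)$

- to $(z,y^-)$ with probability $\theta\,p(z)$, for each child $z$ of $x$;
- to $(x^-,z)$ with probability $(1-\theta)\,p'(z)$, for each child $z$ of $y$.

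Simple random walk on $DL(q,r)$ is the case $p=1/q$, $p'=1/r$, $\theta=q/(q+r)$.

Choose $w>0$ on $T$ with $w(x)=p(x)w(x^-)$, and likewise $w'$ on $T'$. Then $Q$ is reversible with respect to
$$\nu(x,y)=w(x)\,w'(y)\,\big(\theta/(1-\theta)\big)^{h(x)}.$$
The weight $w$ of a vertex is the sum of the weights of its children, so all levels of $T$ have the same total weight $M\in(0,\infty]$. Moreover $w(x^{(k)})\to M$ for every $x$, because the descendants of $x^{(k)}$ in the level of $x$ exhaust that level as $k\to\infty$. Define $M'$ in the same way for $T'$.

To my knowledge, the following criterion is new.

**Theorem 2.** *If $M=M'=\infty$, then $\ell^2(X,\nu)$ has an orthonormal basis of finitely supported eigenfunctions of $Q$, and every eigenvalue has the form $2\sqrt{\theta(1-\theta)}\cos(m\pi/n)$ with $1\le m<n$. Otherwise $Q$ has a nonzero absolutely continuous part.*

*Proof.* Put $Vf(x)=\sqrt{p(x)}\,f(x^-)$, and define $W$ on $T'$ likewise. Both are isometries. By reversibility, multiplication by $\sqrt\nu$ carries $Q$ to the operator on $\ell^2(X)$ with entries $\sqrt{Q(\xi,\eta)Q(\eta,\xi)}$. This operator is $\sqrt{\theta(1-\theta)}\,A$, where
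$$A=V\otimes W^*+V^*\otimes W .$$

For each $a\in T$, let the $u_{(a,i),1}$ be a real orthonormal basis, possibly empty, of the functions on the children of $a$ that are orthogonal to $\sqrt p$. Put $u_{\alpha,k}=V^{k-1}u_{\alpha,1}$, and define $v_{\beta,l}$ likewise. Relations (2) and orthonormality hold as before, while (3) becomes
$$\sum_\alpha u_{\alpha,k}(x)^2=\frac{w(x)}{w(x^{(k-1)})}\big(1-p(x^{(k-1)})\big)=\frac{w(x)}{w(x^{(k-1)})}-\frac{w(x)}{w(x^{(k)})}.$$
The sum over $k\ge1$ telescopes to $1-w(x)/M$. If $M=M'=\infty$, both families are therefore complete, and the block diagonalization of Steps 2 and 3 applies with $2\sqrt{\theta(1-\theta)}$ in place of $\rho$.

Otherwise we may assume by symmetry that $M<\infty$. The functions $c_t=\sqrt{w/M}\;\mathbf 1_{\{h=t\}}$, for $t\in\mathbb Z$, are orthonormal and satisfy $Vc_t=c_{t+1}$ and $V^*c_t=c_{t-1}$. If some $b\in T'$ has at least two children, take $\beta=(b,1)$ and put
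$$e_l=c_{-h(b)-l}\otimes v_{\beta,l}\quad(l\ge1),\qquad e_0=0 .$$
If there is no such $b$, then $T'$ is a line with one vertex $y_l$ at each level $l$, and we put $e_l=c_{-l}\otimes\delta_{y_l}$ for $l\in\mathbb Z$.

In both cases the nonzero $e_l$ are orthonormal in $\ell^2(X)$ and satisfy $Ae_l=e_{l-1}+e_{l+1}$. So the self-adjoint operator $A$ has the adjacency operator of $\mathbb N$ or of $\mathbb Z$ as a direct summand. The sine or Fourier transform, respectively, turns that summand into multiplication by $2\cos t$ on $L^2$ of an interval, which has absolutely continuous spectrum. ∎
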